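\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newcommand{\st}[2]{\par\vspace{.1in}\noindent{\bf #1.} {\em #2}\par\vspace{.1in}}
\begin{document}
\title{Polynomial potentials: the algebraic part of the spectral locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We classify the families of polynomial potentials along which an eigenvalue
is an algebraic function of the parameters. Besides the quasi-exactly solvable
equations there is exactly one more series. It occurs in degrees $8,12,16,\ldots$,
and its eigenfunctions cannot be expressed by quadratures.
\end{abstract}

Let $P(z)=z^d+a_2z^{d-2}+\ldots+a_d$, $d\geq3$, and put $N=d+2$. We study the
eigenvalue problem
\begin{equation}\label{eq}
y''=Py,\qquad y(z)\to0\quad\mbox{as $z\to\infty$ in $S_i$ and in $S_j$},
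\end{equation}
where $S_i$ and $S_j$ are two different sectors of the form
$S_j=\{|\arg z-2\pi j/N|<\pi/N\}$. The eigenvalue is absorbed in $a_d$.
The potentials for which (\ref{eq}) has a non-zero solution form the
{\em spectral locus} $Z_{ij}\subset\C^{d-1}$, a transcendental hypersurface.

The known algebraic families in this hypersurface come from quasi-exact
solvability. We denote by $Z^{QES}$ the set of those $P$ for which $y''=Py$ has
an {\em elementary} solution, that is, a polynomial times the exponential of a
polynomial. For even $d$ this is a countable union of algebraic varieties
\cite{ABV}. It includes the sextics of Turbiner and Ushveridze \cite{TU} and the
quartics of Bender and Boettcher \cite{BB}, whose real locus was described by
Eremenko and Gabrielov \cite{EG}. We ask whether an eigenvalue can be algebraic
for any other reason.

Let $T(z,z^*)$ be the matrix which carries $(y,y')$ at $z$ to $(y,y')$ at $z^*$,
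and let $K(z,z^*)$ be its upper right entry. We define the {\em reflection locus}
$$Z^R=\{P:\ K(-z,z)\ \mbox{is a polynomial}\}.$$

\st{Theorem 1}{Let $X\subset Z_{ij}$ be an irreducible algebraic variety of
positive dimension. Then $X\subset Z^{QES}$ or $X\subset Z^R$. In the second case
$d\in\{8,12,16,\ldots\}$, and the sectors $S_i$, $S_j$ are opposite.}

\st{Theorem 2}{The set $Z^R$ is empty unless $d=2m-2$ with odd $m$.
For such $d$ it is contained in every $Z_{j,j+m}$, and for $P\in Z^R$ the
equation has no non-zero Liouvillian solution.

It is the union of algebraic varieties $Z^R_{n,\pm}$, $n\geq0$, of pure dimension
$d/4-1$. Every odd polynomial with leading term $\pm(m+2n)z^{m-2}$ is the odd part
of exactly $\binom{m+n-1}{n}$ potentials in $Z^R_{n,\pm}$, counted with
multiplicity, and no other odd parts occur.

For every $l\geq0$, $Z^R$ contains a $(d/4-1)$-parameter family of real potentials
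for which $0$ is the $l$-th eigenvalue of $-d^2/dz^2+P$ in $L^2(\R)$.}

For example, if $W$ is a monic even polynomial with $W(0)=0$, and
$P=W^2-W'-W/z$, then {\em all} solutions satisfy
$$y(-z)=(1-2zW)\,y(z)-2z\,y'(z),$$
because both sides have the same differential equation and the same initial data.
So the solution which decays at $+\infty$ decays at $-\infty$ as well.
In particular, the operator
$$-\frac{d^2}{dz^2}+z^4(z^2+a)^2-5z^3-3az$$
has the eigenvalue $0$ for every $a$, with a non-Liouvillian eigenfunction.

Theorem 1 applies to any algebraic dependence of the potential on parameters.
It shows that, apart from families obtained from a single equation by affine
changes of $z$, algebraic eigenvalues never occur in odd degrees, and in degrees
$4,6,10,14,18,\ldots$ they force an elementary solution.
In the case $X\subset Z^{QES}$ the eigenfunction is either an elementary solution
$y$ or $y\int y^{-2}dz$. The latter happens at the level crossings studied in
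\cite{EGp}. We do not decide whether it can persist along an algebraic curve.

Earlier results which exclude algebraic eigenvalues do so by proving
irreducibility of a spectral locus. This was done for several one-parameter
families in \cite{EGq,EGi} and for the whole hypersurface in \cite{AG}.
It gives no information on subvarieties of higher codimension.
The potentials $z^{2m-2}\pm(2l+1)mz^{m-2}$, which are individual points of $Z^R$,
were found by Voros \cite{V} and by Bender and Wang \cite{BW}. Voros observed
that the eigenfunctions do not seem to be elementary. For $d=4$ the set $Z^R$ is
countable; compare the quartics attached in \cite{BCG} to the poles of rational
solutions of Painlev\'e II. Darboux transformations from a potential to its
mirror image appear in \cite{EGp,PVZ}. Our Lemmas 3 and 4 use the description of
Stokes data by strips, and of their jumps, which comes from the exact WKB method
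\cite{DDP,GMN}. We need no Borel summation, and turning points may collide in an
arbitrary way.
\vspace{.1in}

We first collect the tools. Let $h(z)+J\log z$ be the expansion of
$\int\sqrt P\,dz$ at infinity without the constant and the negative powers.
By \cite{S}, there are solutions $y_j$, entire in $(z,P)$, with
\begin{equation}\label{sib}
y_j\sim z^{-d/4}\exp\left((-1)^{j+1}(h+J\log z)\right),\quad
|\arg z-2\pi j/N|\leq 3\pi/N-\epsilon,
\end{equation}
and this relation can be differentiated. The solutions decaying in $S_j$ are the
multiples of $y_j$, and $y_j,y_{j+1}$ are independent. A solution is elementary if
and only if it decays in every second sector, since this is the condition for it
to have finitely many zeros.

Let $X\subset\C^{d-1}$ be an irreducible algebraic curve. Fix one of its ends,
with local parameter $1/t$. A {\em germ} is a function meromorphic at $t=\infty$.
We replace $t$ by its root whenever convenient, so the zeros of $P$ are germs.
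Estimates refer to $t\to\infty$, in all directions unless stated otherwise.
A germ whose real part is $O(\log|t|)$ is bounded.

A {\em chart} with {\em parameter} $s$ is a substitution $z=a+rx$, where $a$ is a
germ, $r$ is a power of $t$, and $s$ is a positive power of $t$, such that
$$r^2P(a+rx)=s^2Q(x,t),\qquad Q\to Q_0\not\equiv0.$$
We put $\sigma=\int\sqrt P\,dz=s\int\sqrt Q\,dx$ and
$\sigma_0=\int\sqrt{Q_0}\,dx$. In the flat metric $|d\sigma_0|$, a zero $b$ of
$Q_0$ of multiplicity $n_b-2$ has total angle $n_b\pi$. Other points are called
{\em regular}. We write $\|y\|=|y|+|y'|$, and $T(x,x^*)$ stands for $T$ at the
corresponding points $z,z^*$. On compact subsets of one chart, Gronwall's inequality
gives
\begin{equation}\label{gron}
\log\|T(x,x^*)\|\leq C|s||x-x^*|+O(\log|t|).
\end{equation}

We use the WKB theorem \cite[Ch.~6, \S11]{O} in the following form. Consider paths
of bounded length which start at a given point and stay away from the zeros, and
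along which $\Re(s\sigma_0)$ grows at a rate at least $\epsilon|s|$. Then one solution,
holomorphic in $t$, satisfies
$$(y,y')=\left(P^{-1/4}e^\sigma(1+O(1/s)),\;P^{1/4}e^\sigma(1+O(1/s))\right)$$
on all of them. If $\deg Q_0=d$, the paths may also be half-lines coming from
infinity, and this solution is then a multiple of some $y_j$. In particular, if a flat disk of radius
$4\varrho$ consists of regular points, then in each small sector of $\arg t$ we
have a basis $y_\pm\sim P^{-1/4}e^{\pm\sigma}$ in the concentric disk of radius
$3\varrho$. There
\begin{equation}\label{max}
\log\|c_+y_++c_-y_-\|=\max_\pm\,(\log|c_\pm|\pm\Re\sigma)+O(\log|t|).
\end{equation}

Take two charts with the same parameter, possibly equal. An asterisk marks the
objects of the second one. An {\em isometry} is a family of local maps
$x\mapsto x^*$ between regular points, holomorphic in $(x,1/t)$, with
$d\sigma^*=d\sigma$ for a suitable choice of the square roots. Each local map with
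$d\sigma_0^*=d\sigma_0$ is the limit of an isometry. We call an isometry, and also
its limit, a {\em match} if $\|T(x,x^*)\|$ is bounded by a power of $|t|$.

Compositions and inverses of matches are matches. So are their analytic
continuations, because the Laurent coefficients of $T(x,x^*)$ with respect to $t$
are holomorphic in $x$. By (\ref{max}), a match of a chart with itself whose limit
fixes a regular point has the form $\sigma\mapsto\sigma+O(1)$. Hence this limit is
the identity, and two matches with the same limit differ by $O(1)$ in $\sigma^*$.

\st{Lemma 1}{Let an isometry be defined on a flat disk of radius $4\varrho$, and let
$\log\|T(x,x^*)\|\leq\varrho|s|$ there. Then there is a polynomial $\Delta(t)$ such
that near the center
$$\log\|T(x,x^*)\|=|\Re\Delta|+O(\log|t|),$$
and the isometry becomes a match when $\sigma^*$ is diminished by $\Delta$.

For every match there is an integer $\ell$ such that the ratio of the values of
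$|P^{1/4}y_\pm|$ at $x^*$ and at $x$ is $\asymp|t|^{\pm\ell}$.}

{\em Proof.} Count $\sigma$ and $\sigma^*$ from the center and its image, and write
$(y_+,y_-)=(y_+^*,y_-^*)M$. Then $\det M=1+O(1/s)$. Up to matrix factors which are
bounded by powers of $|t|$ together with their inverses, $T$ is
$$\begin{pmatrix}M_{11}e^{\sigma^*-\sigma}&M_{12}e^{\sigma^*+\sigma}\\
M_{21}e^{-\sigma^*-\sigma}&M_{22}e^{\sigma-\sigma^*}\end{pmatrix}.$$
The assumption, used in the disk of radius $3\varrho$, gives
$|M_{12}|,|M_{21}|\leq e^{-4\varrho|s|}$. So $M_{11}M_{22}=1+O(1/s)$ and
$\left|\log|M_{11}|\right|\leq(\varrho+o(1))|s|$.

When we pass to an overlapping sector of $\arg t$, the solution $y_\pm$ is replaced
by $(1+O(1/s))y_\pm+O(e^{-5\varrho|s|})y_\mp$, as one sees from the Wronskians.
Therefore $\log M_{11}$ changes by $O(1/s)$ modulo $2\pi i$. Subtract $\ell\log t$
with a suitable integer $\ell$, and then the Cauchy integrals of the remaining
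jumps, which are bounded. The result is single-valued near $t=\infty$ and has real
part $O(s)$, so it is a germ. Thus $\log M_{11}=\Delta(t)+\ell\log t+O(1)$, and all
statements follow.

\st{Lemma 2}{Consider finitely many charts with non-constant $Q_0$, any two of which
are related by a match. There are a polynomial $\tilde Q(u)$ and polynomials
$u=R_0(x)$, one for each chart, such that $Q_0\,dx^2=\tilde Q\,du^2$ and the
matches are exactly the branches of $R_0(x)=R_0^*(x^*)$. The zeros of $Q_0$ are the
preimages of the zeros of $\tilde Q$.}

{\em Proof.} First we show that {\em the rotation by the angle $2\pi$ about a zero
is never a match}. Suppose it is. Count $\sigma_0$ from this zero and take $s>0$.
In a small annulus, the WKB theorem gives a solution $y$ with
$\log\|y\|=-s\Re\sigma_0+o(s)$ for $|\arg\sigma_0|\leq\pi$, and a solution $\hat y$
with the opposite sign for $0\leq\arg\sigma_0\leq2\pi$. The match extends both
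formulas to all values of $\arg\sigma_0$. By (\ref{max}), $y$ and $\hat y$ are
locally asymptotic to multiples of $y_-$ and $y_+$. So on a circle the function
$(y\hat y)^2Q_0$ is asymptotic to a non-zero quantity independent of $x$, determined
by the Wronskian. This function has a zero inside the circle, which contradicts
Rouch\'e's theorem.

Continue a match along a path of regular points. The image has the same length, so
it remains bounded. It cannot reach a zero, since the rotation by $2\pi$ about that
zero would then be a composition of two matches. So matches continue along all
regular paths, and paths ending at zeros go to paths ending at zeros. Near a pair of
zeros there are finitely many maps with $\sigma_0^*=\pm\sigma_0$. Hence there are
finitely many matches at each point, and their values at this point are distinct.

The quotient of the union of our punctured planes by the matches is thus a Riemann
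surface, finitely covered by each of these planes. The coverings extend to the
punctures. The metric distinguishes infinity from the other punctures, so the
extensions are polynomials. The differential $Q_0\,dx^2$ descends. The angle at a
finite puncture is a multiple of $\pi$, and the rotation by this angle about a preimage is a match, so
the angle is at least $3\pi$. This proves the lemma.
\vspace{.1in}

Put $k=\deg R_0$ and $\tilde n=\deg\tilde Q+2$. For a zero $b$ of $Q_0$, let $k_b$ be
the local degree of $R_0$, and $\tilde n_b\pi$ the angle at $R_0(b)$. Then
\begin{equation}\label{rh}
\deg Q_0+2=k\tilde n,\qquad n_b=k_b\tilde n_b,\qquad \sum_b(k_b-1)=k-1.
\end{equation}
If $\tilde Q$ has only one distinct zero, then each $R_0$ has at most one critical
value, and each $Q_0$ has only one distinct zero. So {\em if one of the $Q_0$ has
two distinct zeros, then so have $\tilde Q$ and all the other $Q_0$}.
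\vspace{.1in}

{\em Proof of Theorem 1.} Any two points of an irreducible variety lie on an
irreducible curve in it. So we may assume that $X$ is a curve not contained in
$Z^{QES}$. We say that two indices $i,j$ have the same {\em color}, $i\sim j$, if
$y_i$ and $y_j$ are proportional everywhere on $X$. No color occupies every second
sector. We will show that the coloring is periodic (Lemmas 3 and 4), that this
symmetry comes from a polynomial change of the variable (Lemmas 5 and 6), and that
this change is quadratic (Lemma 7).

At each end of $X$ we have the {\em top chart} $z=rx$, $s=r^{N/2}$, where $r$ is
comparable with the largest zero of $P$. Here $Q_0$ has degree $d$. It has at least
two distinct zeros, because the sum of its zeros is $0$. We work in this chart until
the end of Lemma 4, with $t$ on the Riemann surface of the logarithm.

A {\em $\theta$-line} is a curve on which $e^{i\theta}d\sigma_0$ is real. We recall
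the structure of these lines \cite{St}. Call $\theta$ {\em generic} if no
$\theta$-line joins two zeros. The other values form a discrete set. For generic
$\theta$, the $n_a$ lines starting at a zero $a$, which we call {\em rays}, go to
infinity. They cut the plane into {\em cells}: half-planes, and strips with one zero
on each side. These two zeros are {\em neighbors}, and any two zeros are joined by a
chain of neighbors. For $\arg s=\theta$ each ray goes into some sector $S_j$. We call
$j$ its {\em end}, and give the ray the color of $j$. The rays at $a$ are numbered
counterclockwise by $\alpha$ mod $n_a$, continuously in $\theta$. They turn clockwise
as $\theta$ increases, and their ends change only at non-generic values.

For a fixed generic $\theta$, call a function {\em slow} if it is holomorphic and
bounded by $e^{o(|s|)}$ for large $s$ in some sector
$|\arg s-\theta|<\pi/2+\epsilon$. A {\em unit} is a slow function with slow
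reciprocal. The Phragm\'en--Lindel\"of indicator is trigonometrically convex, and for
a non-zero function its values in two opposite directions have non-negative sum.
Hence {\em a slow function which is exponentially small in one direction is zero}.
It follows that the exponentials $e^{\lambda s}$ are linearly independent over slow
functions: choose a direction in which one of them dominates.

To a ray $\alpha$ at $a$ with end $j$ we attach a multiple $v_\alpha$ of $y_j$. Count
$\sigma_0$ from $a$, so that $e^{i\theta}\sigma_0>0$ on the ray, and normalize
$v_\alpha=e^{-s\sigma_0}$ at one point of the ray. The WKB theorem on the
$\theta'$-lines with $\theta'$ close to $\theta$ gives
\begin{equation}\label{size}
\log\|v_\alpha\|=-\Re(s\sigma_0)+o(s),\qquad|\arg s-\theta|<\pi/2+\epsilon,
\end{equation}
at each point of the ray and of the two adjacent cells. One $\epsilon$ serves for a
whole open segment which goes from $a$ into a cell or to a neighbor. So, by
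(\ref{gron}), formula (\ref{size}) also holds at $a$ and at these neighbors.

Consequently the Wronskians $[\alpha,\beta]$ of solutions $v_\alpha,v_\beta$ attached to one
zero are slow, and $[\alpha,\alpha+1]$ is a unit. If a strip is bounded by the rays
$\alpha,\alpha+1$ of $a$ and the rays $\gamma,\gamma+1$ of $b$, then
\begin{equation}\label{strip}
v_\alpha=c\,e^{-\omega s}v_{\gamma+1},\qquad v_{\alpha+1}=c'e^{\omega s}v_\gamma,
\qquad\Im(e^{i\theta}\omega)>0,
\end{equation}
where $c,c'$ are units and $\omega=\int_a^b d\sigma_0$.

\st{Lemma 3}{If two rays $\alpha,\beta$ at a zero $a$ have the same color for some
generic $\theta$, then the rotation by the angle $(\beta-\alpha)\pi$ about $a$ is a
match.}

{\em Proof.} Let $\theta_0$ be non-generic. We mark by a minus sign the objects for
$\theta$ slightly less than $\theta_0$, and leave unmarked those for $\theta$
slightly greater.

(a) {\em The relation $\alpha\sim\beta$ does not depend on $\theta$.} For
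$\arg s=\theta_0$, both $v_\alpha^-$ and $v_\alpha$ are exponentially small at a point
near $a$ on the $\theta_0$-line number $\alpha$. So their Wronskian is exponentially
small, and so is the angle between their Cauchy data at $a$. If
$[\alpha,\beta]^-=0$, then $[\alpha,\beta]$ is exponentially small, hence zero. The
converse is similar.

Suppose that for $\theta=\theta_0$ the line $\alpha$ ends at a zero $b$, where it has
number $\gamma$. For $\theta$ near $\theta_0$ this segment crosses a thin strip. After
$\theta_0$ we have (\ref{strip}) with $e^{i\theta_0}\omega>0$, while $v_\alpha^-$ is
proportional to $v_{\gamma-1}^-$. Thus the argument just given also shows:

(b) {\em If the color of $\alpha$ does not change at $\theta_0$, then
$\gamma-1\sim\gamma+1$.}

(c) {\em If $\alpha\sim\beta$ and this color changes at $\theta_0$, then
$\alpha\pm1\sim\beta\pm1$.} We claim that $v_\alpha^-$ is proportional to
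$v_\alpha+Av_{\alpha+1}$, where $A$ is a finite sum of terms $ce^{-\lambda s}$ with slow $c$
and $e^{i\theta_0}\lambda>0$. If the line $\alpha$ is infinite for $\theta_0$, then
$A=0$. Otherwise we may assume the claim for the ray $\gamma-1$ at $b$. This induction
terminates because the successive segments form a geodesic, which cannot visit a zero
twice. Now $v_{\gamma-1}$ is a unit times $v_{\gamma+1}$ plus a slow multiple of
$v_\gamma$, and (\ref{strip}) gives the claim. Similarly, $v_\beta^-$ is proportional
to $v_\beta+Bv_{\beta+1}$. Taking the Wronskian we obtain
$$A\,[\alpha+1,\beta]+B\,[\alpha,\beta+1]+AB\,[\alpha+1,\beta+1]=0.$$
As the color changes, $A$ and $B$ are non-zero. The extreme exponent of $AB$ occurs
neither in $A$ nor in $B$, so $[\alpha+1,\beta+1]=0$. The other sign is obtained by
crossing $\theta_0$ in the opposite direction.

(d) {\em If $\alpha+l\sim\beta+l$ for all $l$, then the rotation is a match.} Choose
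finitely many generic $\theta$ so that the sectors $|\arg s-\theta|<\pi/4$ cover all
directions of $t$, and a small disk near $a$ which avoids the corresponding rays. For
each of these $\theta$ the disk lies between some rays $\alpha+l$, $\alpha+l+1$, and its
image lies between $\beta+l$, $\beta+l+1$. The two bases attached to these pairs differ
by units. So (\ref{size}) gives $\log\|T\|=o(s)$, and Lemma 1 applies with
$\Delta=o(s)$.

Call a ray {\em steady} if its color does not depend on $\theta$. By (c) and (d) it
remains to prove that there are no steady rays.

Suppose that there is one at $a$, and let $b$ be a zero nearest to $a$. Denote the rays
at $a$ and $b$ by $a_l$ and $b_l$, numbered so that both become the segment $ab$ at
$\theta_0+l\pi$. By (b), if $a_l$ is steady then $b_{l-1}\sim b_{l+1}$, and the same
holds with $a$ and $b$ interchanged. We claim that every second ray at $a$ has one and
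the same color for all $\theta$.

If $a_l$ and one of $b_{l\pm1}$ are both steady for some $l$, this follows by applying
our rule alternately to $a$ and $b$. Suppose that this never happens, and let $a_l$ be
steady. Then $b_{l-1}\sim b_{l+1}$ are not steady, so $b_l\sim b_{l+2}$ by (c). If
$b_l$ were not steady, repeated use of (c) would give $b_j\sim b_{j+2}$ for all $j$, and
the rotation by $2\pi$ would be a match. So $b_l$ is steady. Interchanging $a$ and $b$
we get $a_l\sim a_{l+2}$, and the claim follows by induction.

Let $y=y_j$ be a solution of this color. In a small disk chosen as in (d), the WKB
theorem gives $d\log y/dx=-s\sqrt Q+O(1)$ for all directions of $t$. The branch of the
root is the same for all directions by continuity. So
$F=y(x)e^{\sigma(x)}/y(x_0)$, with $\sigma$ counted from the center $x_0$, is bounded
in the disk. Its Laurent coefficients at positive powers of $t$ vanish, and this
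persists under continuation in $x$. For all large $x$, the function $F$ is holomorphic
in a common region $|t|\geq t_0$. The maximum principle in $t$ gives
$\log|F|\leq C|x|^{N/2}$, with $C$ independent of $t$. Since
$\sigma\sim\pm(2/N)sx^{N/2}$, for all large $t$ the solution $y$ decays in every second
sector. This contradiction proves the lemma.
\vspace{.1in}

Apply Lemma 2 to the top chart alone. From now on $k$ is the degree of its $R_0$, and
$m=N/k$.

\st{Lemma 4}{We have $i\sim j$ if and only if $i\equiv j\pmod m$.}

{\em Proof.} Fix a generic $\theta$. If $i\equiv j$, there are large $x,x^*$ with
$R_0(x)=R_0(x^*)$ on matched $\theta$-lines going into $S_i$ and $S_j$. Normalize the
two solutions by $y_i(x)=y_j(x^*)=1$. Their Wronskian is slow. Evaluating it further
along the line, we see that it is exponentially small for $\arg s=\theta$. So it is
zero.

Let $i\not\equiv j$. The rays and cells of $Q_0$ are the preimages of those of
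$\tilde Q$, whose ends are residues modulo $m$. Take a shortest chain of neighboring
zeros of $\tilde Q$ which leads from a ray with end $i$ to a ray with end $j$. Lift it
to a chain $a_0,\ldots,a_p$, starting with a ray $\beta_0$ at $a_0$ with end $i$, and
finishing with a ray $\alpha_p$ at $a_p$ with end $j'\equiv j$. Let the strip between
$a_l$ and $a_{l+1}$ be bounded by $\alpha_l,\alpha_l+1$ and by
$\beta_{l+1},\beta_{l+1}+1$. As the chain is shortest, $\alpha_l$ and $\beta_l$ have
different images under $R_0$. So $[\alpha_l,\beta_l]\neq0$ by Lemma 3.

Expand $v_{\beta_0}$ successively in the bases $v_{\alpha_l},v_{\alpha_l+1}$, using
(\ref{strip}). Its Wronskian with $v_{\alpha_p}$ becomes a combination of the
exponentials $\exp(s\sum\pm\omega_l)$ with slow coefficients. Since all $\omega_l$ lie
in an open half-plane, the exponent with all plus signs occurs once. Its coefficient is
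a unit times $\prod_{l=0}^p[\alpha_l,\beta_l]$. Hence $i\not\sim j'\sim j$, which proves
the lemma.
\vspace{.1in}

Thus $k$ is the same at all ends of $X$, and $k\geq2$. To pass from the ends to the whole
curve we have to follow the matches into the multiple zeros of $Q_0$.

We arrange the zeros of $P$ into a finite tree of {\em clusters}. The root consists of
all zeros, and its chart is the top chart. If a cluster has a chart, with scale $r$, its
children are the groups of zeros which tend to one zero $b$ of $Q_0$. We denote such a
child by the same letter $b$. Let $a_b$ be one of its zeros, and $r_b$ a power of $t$
comparable with its diameter ($r_b=0$ if the diameter is zero). In the annulus
$Cr_b\leq|z-a_b|\leq r/C$ we factor $P$ and integrate the Laurent series of $\sqrt P$
term by term. This gives
\begin{equation}\label{neck}
\sigma=\zeta(1+g)+\nu\log\zeta,\quad\zeta=A(z-a_b)^{n_b/2},\quad
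|g|\leq C'\left(\frac{r_b}{|z-a_b|}+\frac{|z-a_b|}{r}\right).
\end{equation}
Here $g$ is single-valued, $A$ and $\nu$ are germs, and $\nu=O(s_b)$, where
$s_b=Ar_b^{n_b/2}$. (In inequalities, scales stand for their absolute values.) If $s_b$
is bounded, we call $b$ {\em terminal}. Otherwise $z=a_b+r_bx$ is the chart of $b$. Its
parameter is comparable with $s_b$, and its $Q_0$ has degree $n_b-2$ and at least two
distinct zeros. In the charts centered at $a_b$ with scales strictly between $r_b$ and
$r$, the polynomial $Q_0$ is a monomial. Formula (\ref{neck}) also holds for the root,
with $a_b=0$ and $r=\infty$.

For two clusters $b,b^*$ choose a component of the curve $\zeta^2=\zeta^{*2}$.
Parametrize it by $w$ so that $\zeta=\zeta^*=w^{N!}$, and $z-a_b$, $z^*-a_{b^*}$ are
monomials in $w$. Let $\delta$ be a germ, $s_+$ the smaller of the parameters of the two
parents, and $s_-$ a power of $t$ comparable with $\max(1,|s_b|,|s_{b^*}|,|\delta|)$. By
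Rouch\'e's theorem, for $C|s_-|\leq|\zeta|\leq|s_+|/C$ the equation
\begin{equation}\label{tube}
\zeta^*(1+g^*)-\zeta(1+g)+\nu\log(\zeta^*/\zeta)=\delta
\end{equation}
has a unique solution $z^*$ with $\zeta^*/\zeta$ close to $1$ near this component. It is
holomorphic in $(w,t)$. We call this family of annuli in $\C^2$ a {\em tube}.

Two non-terminal clusters, possibly equal, are {\em linked} if their charts are related
by a match. An ordered linked pair has the curve $\Sigma=\{R_0(x)=R_0^*(x^*)\}$. We call
its branches at infinity {\em outer}, and its branches at pairs of zeros $(b,b^*)$
{\em inner}. A tube {\em continues} a branch if, in the charts of this branch, it differs
from the corresponding matches by $O(1)$ in $\sigma^*$.

\st{Lemma 5}{Every branch is continued by a tube. For an inner branch at $(b,b^*)$,
either both clusters are terminal and $s_-=1$, or they are linked and the tube also
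continues an outer branch of the pair $(b,b^*)$. Every outer branch, except those of the
root, is obtained in this way exactly once.}

{\em Proof.} A branch is asymptotic to a component of $\zeta^2=\zeta^{*2}$, and different
branches at the same place give different components. On a match, $\sigma^*-\sigma$ does
not depend on $x$. When $w$ goes around a circle, the match returns to a match with the
same limit, so (\ref{neck}) gives $\nu-\nu^*=O(1)$. Hence the left side of (\ref{tube})
varies by $O(1)$ on the match. We take for $\delta$ its value at one point. Then
$\delta=o(s_+)$ for an inner branch, $\delta=O(s_b)$ for an outer one, and the tube
continues the branch.

Leave aside the root and the case $s_-=1$, and write $s_\pm=t^{\kappa_\pm}$ with
$\kappa_+>\kappa_->0$. The two ends of the tube lie in the charts centered at $a_b$,
$a_{b^*}$ with parameters $s_+$ and $s_-$. At both ends the tube differs locally from an
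isometry by $O(1)$ in $\sigma^*$. At the first end, where we started, $T$ is bounded on
the tube by a power of $|t|$. We show that the same is true at the second end.

Let $s=t^\kappa$ be the parameter of the second end, $\xi=\zeta/s$, and $\mu(\rho)$ the
maximum of $\log\|T\|$ on the boundary circle of this end for $|t|=\rho$. Take a point
$(\xi,t)$ of the tube, and vary $t$ while keeping fixed the position of $z$ in the chart of
the first end. Then $T$ has a pole of bounded order at $t=\infty$. The point stays in the
tube until $|t|$ drops to $\eta$ times its original value. Here $\eta\leq1$ depends only on
$|\xi|$, and $\eta\asymp|\xi|^{\pm1/(\kappa_+-\kappa_-)}$ when $s=s_\pm$. The maximum
principle gives
\begin{equation}\label{mp}
\log\|T\|\leq\mu(\eta|t|)+C\log(1/\eta).
\end{equation}
Taking $\eta=1/2$ and using (\ref{gron}), we get
$\mu(\rho)\leq\mu(\rho/2)+C\rho^\kappa$, so $\mu(\rho)=O(\rho^\kappa)$. Then (\ref{mp})
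gives $\log\|T\|\leq C\eta^\kappa|s|$ for fixed $\xi$ and large $t$.

As $\xi$ moves deep into the tube, $\eta\to0$ and $\eta^\kappa=o(|\xi|)$, while our points are
centers of flat disks of radius $\asymp|\xi|$. So Lemma 1 applies there. The function
$|\Re\Delta|$ does not depend on $\xi$, up to $O(\log|t|)$, and letting $\eta\to0$ we see
that $\Delta=o(s)$. The resulting match therefore continues along the tube up to the
boundary circle, and $\log\|T\|=|\Re\Delta|+O(\log|t|)$ holds there as well. Now
(\ref{mp}) shows that the polynomial $\Delta$ is constant, as required.

If we started from an inner branch, we have obtained a match between the two charts with
parameter $s_-$. Suppose that $s_b$ and $s_{b^*}$ are both $o(s_-)$. Then both $Q_0$ are
monomials, and the match is $\sigma_0^*=\sigma_0+\lim\delta/s_-$, with a non-zero
constant. It continues to a map which takes a zero to a regular point, contrary to
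Lemma 2. So one $Q_0$ has two distinct zeros, and then both have. Thus the two charts are
those of $b$ and $b^*$.

If we started from an outer branch, one of the charts with parameter $s_+$ is the chart
of a parent, up to a translation. Its $Q_0$ has two distinct zeros, so the other chart is
the chart of the other parent. The two constructions preserve the component of
$\zeta^2=\zeta^{*2}$, so they are mutually inverse on branches. This proves the lemma.
\vspace{.1in}

Counting the branches with $b^*=b$, we see that for a non-terminal $b$ the numbers
$k_b,\tilde n_b$ of (\ref{rh}) coincide with the numbers $k,\tilde n$ of its own chart.
For the root we put $k_b=k$, $\tilde n_b=m$, $n_b=N$.

Let $\phi=(Nh/2)^{2/N}=z+O(1/z)$, and let $R(z)=z^k+O(z^{k-2})$ be the polynomial part of
$\phi^k$. Its coefficients are polynomials in those of $P$.

\st{Lemma 6}{For every $P\in X$ we have $h(z^*)=\pm h(z)+O(1)$ as $z\to\infty$ along the
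curve $R(z^*)=R(z)$.}

{\em Proof.} Define $z_l(z)$ near infinity by $\phi(z_l)=e^{2\pi il/k}\phi(z)$, so that
$h(z_l)=\pm h(z)$. The function $u=k^{-1}\sum_{l=0}^{k-1}R(z_l)=R+O(1/z)$ is invariant under the
maps $z_l$. It is enough to prove that $u=R+O(z^{k-N/2})$ on $X$, because then the roots of
$R(z^*)=R(z)$ are $z_l+O(z^{1-N/2})$. Suppose instead that on $X$
$$u=R+cz^{-p}+\ldots,\qquad c\not\equiv0,\qquad\lambda:=(p+k)/N<1/2.$$
The coefficient $c$ is a regular function on $X$. We obtain a contradiction by showing
that $c\to0$ at every end.

Let $q$ and $G$ be monic polynomials of degrees $p-1$ and $k$, and put
$\Omega=q(z)G(z^*)\,dz$. Each $z_l$ differs from a root of $R(z^*)=R(z)$ by
$O(z^{1-k-p})$, and the sum of $G-R$ over these roots is constant. So
$$\sum_lG(z_l)=kR(z)+{\rm const}+kcz^{-p}+O(z^{-p-1}).$$
The $k$ tubes of the root extend to $z=\infty$, where $z^*=z_l+O(z^{1-N/2})$. Therefore
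the integrals of $\Omega$ around them add up to $2\pi ikc$. (An integral over a circle in
$w$ is always divided by the degree of our parametrization of the component.)

We place the zeros of $q$ and $G'$ at the points $a_b$ of terminal clusters. By
(\ref{rh}) we can give $G'$ exactly $k_b-1$ zeros in each cluster $b$. We claim that $q$
can be given $q_b$ zeros in $b$, where
\begin{equation}\label{alloc}
q_b+1>e_b:=\lambda n_b-k_b\quad\mbox{for all $b$ except the root}.
\end{equation}
For the root $q_b+1=p=e_b$. Suppose that $q_b\geq0$ with $q_b+1\geq e_b$ has been chosen
for a non-terminal $b$. Let $\mu_1,\mu_2,\ldots$ be the multiplicities of the zeros of its
$\tilde Q$. There are at least two of them. The sum of the positive parts $e^+$ over the
children of $b$ equals
$$k_b\sum_i\left(\lambda\mu_i-(1-2\lambda)\right)^+,\qquad\mbox{while}\qquad
e_b=k_b\Bigl(\lambda\sum_i\mu_i-(1-2\lambda)\Bigr).$$
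Since $0<\lambda<1/2$, this sum is zero or strictly less than $e_b$. So we can give
$\lfloor e^+\rfloor$ zeros to each child and distribute the rest arbitrarily. This proves
(\ref{alloc}).

At a pair of scales $r,r^*$ put $\Pi=rr^*\max|q|\max|G'|$, with the maxima taken over
disks of radii $Cr$ and $Cr^*$ about the two clusters. At the root
$\Pi\asymp|s|^{2\lambda}$. When we go down a tube, $\Pi$ is multiplied, up to a bounded
factor, by $|s_-/s_+|$ to the power
$$2(q_b+1)/n_b+2k_{b^*}/n_{b^*}=2(q_b+1+k_b)/n_b>2\lambda.$$
Here we used $\tilde n_b=\tilde n_{b^*}$ and (\ref{alloc}). Hence
$\Pi=O(|s|^{2\lambda})$ for every linked pair with parameter $s$, and $\Pi\to0$ at the
inner end of every terminal tube.

For each linked pair, remove small neighborhoods of the inner and outer branches from
$\Sigma$. Cover the rest by finitely many matches, and glue their functions $x^*$ by a
partition of unity. They differ by $O(1/s)$, so we obtain a smooth surface in $\C^2$ with
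$\partial x^*/\partial\bar x=O(1/s)$. The integral of
$d\Omega=q(z)G'(z^*)\,dz^*\wedge dz$ over it is
$O(\Pi/|s|)=O(|s|^{2\lambda-1})=o(1)$. The same bound holds for the thin cylinders which
join its boundary to the tubes. On the tubes $d\Omega=0$, since they are holomorphic
curves. The inner circle of a terminal tube bounds a cone, over which the integral is
$O(\Pi)=o(1)$. By Lemma 5, these pieces form a chain whose boundary consists of the $k$
loops of the root. Stokes' theorem gives $c\to0$. This proves the lemma.
\vspace{.1in}

Let $z\to\infty$ between the bisectors of $S_j$ and $S_{j+1}$, and let
$z^*\sim e^{2\pi il/k}z$ be a root of $R(z^*)=R(z)$. Compute $T(z,z^*)$ in the basis
$y_j,y_{j+1}$, which is proportional to $y_{j+lm},y_{j+1+lm}$. By (\ref{sib}) and
Lemma 6,
\begin{equation}\label{poly}
T(z,z^*)=O(|z|^C),\qquad\mbox{and}\quad K(z,z^*)=O(|z|^{-d/2})\quad\mbox{if $l$ is even},
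\end{equation}
where $C$ is locally bounded on $X$.

\st{Lemma 7}{We have $k=2$.}

{\em Proof.} Suppose that $k>2$. If $R=z^k+{\rm const}$, then by (\ref{poly}) the entire
function $K(z,e^{4\pi i/k}z)$ is zero. This is impossible, since its derivative at $0$ is
$e^{4\pi i/k}-1$. So the lower coefficients of $R'$ do not all vanish on $X$, and there is
an end at which the largest critical point of $R$ does not tend to $0$. Let $r$ be
comparable with this point. As $r^2P(rx)$ is unbounded, $z=rx$ is a chart. In it
$(R(rx)-R(0))/r^k$ tends to a polynomial $R_1$ with at least two distinct critical points.

We claim that in this chart $T$ is bounded by a power of $|t|$ on the curve
$R(z^*)=R(z)$. Pass to a finite covering of $X$ over which the components of this curve are
defined. Consider a component which meets the diagonal. At the intersection point, the
entries of $T$ have Puiseux expansions whose coefficients are algebraic functions on $X$.
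By (\ref{poly}), for each $P$ in an open subset of $X$ these entries satisfy monic equations of
bounded degree, whose coefficients are polynomials in $z$ of bounded degree. The existence of
such an equation is a linear condition. So there is one whose coefficients are algebraic on $X$, and
the claim holds on this component. The monodromy group of $R$ is generated by its local
monodromies, so any two roots of $R(z^*)=R(z)$ are joined by a chain of pairs which lie on
such components. This proves the claim.

Apply (\ref{max}) to $y_+$ at the points $x$ and $x^*$ of a branch of the curve. We find
that, for a suitable choice of the roots, $\Re(\sigma^*-\sigma)$ varies locally by
$O(\log|t|)$. So $\sigma^*-\sigma$ varies by $O(1)$, and the branch differs from a match by
$O(1)$ in $\sigma^*$. In particular $Q_0$ vanishes at each critical point of $R_1$, since
otherwise a non-trivial match would fix a regular point.

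The integers $\ell$ of Lemma 1 for these matches are locally constant and additive under
composition, and they change sign with $\sqrt{Q_0}$. Let $\psi(x)$ be their average over
the $k$ branches at $x$. Then $\ell=\psi(x)-\psi(x^*)$, and $|\psi|$ is constant in the
plane. So a generic fiber of $R_1$ splits into at most two classes, with $\ell=0$ inside each
class, and this partition is invariant under the monodromy. If there are two classes, then
$R_1=R_2^2+{\rm const}$, and the classes are fibers of the polynomial $R_2$. This polynomial
has two distinct zeros, so it has a critical point which is not a zero. In both cases
there is a critical point $c$ of $R_1$ such that $\ell=0$ for all branches of the curve near
$(c,c)$.

On these branches, over a small circle $|x-c|=\epsilon$, Lemma 1 gives
$K=O(|P|^{-1/2})=O(r/s)$. By the maximum principle, $|K|\leq C|r/s|$ over the whole disk.
The non-diagonal part of the curve meets the diagonal inside this disk, while $|x^*-x|$ is
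bounded from below on its boundary. So for each constant $C_1$ it contains a point with
$|x^*-x|=C_1/|s|$. These points tend to $(c,c)$, and $Q_0(c)=0$. Hence
$K\sim r(x^*-x)$ there. For $C_1>C$ this is a contradiction, which proves the lemma.
\vspace{.1in}

Thus $R=z^2+{\rm const}$, and (\ref{poly}) shows that $K(-z,z)$ is a polynomial for every
$P\in X$. By Lemma 4 the sectors $S_i$ and $S_j$ are opposite. The restriction on $d$
follows from Theorem 2, whose proof is independent. This completes the proof of Theorem 1.
\vspace{.1in}

{\em Proof of Theorem 2.} Write $P=E-D$, where $E$ is even and $D$ is odd. For two
solutions $u,v$ put $\check v(z)=v(-z)$, $B=u\check v$ and
$U=(u\check v'-u'\check v)/2$. Differentiation gives
$$U'=DB,\qquad B''=2EB+2u'\check v',\qquad B'''=4EB'+2E'B-4DU.$$
The first and the third equations form a system of order four. The data $B,B',B'',U$
determine the four products $u\check v,u'\check v,u\check v',u'\check v'$, so our pairs
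$(B,U)$ span its solutions. The substitution $z\mapsto-z$ interchanges $u$ and $v$. Hence
the odd solutions form a one-dimensional space, in which $B$ is a multiple of $K(-z,z)$. So
$P\in Z^R$ if and only if the equation
\begin{equation}\label{B}
LB:=B'''+4D\int_0^zDB\,dz-4EB'-2E'B=0
\end{equation}
has a non-zero odd polynomial solution.

Let $\deg B=2n+1$. Comparing the top terms we find that $d=2m-2$ is even, and that $D$ has
the leading term $\pm(m+2n)z^{m-2}$. In particular $m$ is odd. The entries of $T(-z,z)$ are
combinations of $B,B',B'',U$ with polynomial coefficients, so they are polynomials. Thus a solution which decays in
$S_j$ decays in $S_{j+m}$. As $m$ is odd, no solution decays in every second sector, and
none is elementary. All solutions are entire, so the differential Galois group is connected.
A Liouvillian solution would therefore give a solution with rational logarithmic derivative, that is,
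an elementary one; see also \cite{ABV}.

Fix $D$ with this leading term. We count the solutions as in Heine's problem. Let $E$ be any
even polynomial of degree at most $2m-2$, and multiply the first two terms of (\ref{B}) by its
coefficient $e_0$ at $z^{2m-2}$. The top term cancels, and we get $n+m-1$ bilinear equations
for $(B,E)\in{\bf P}^n\times{\bf P}^{m-1}$. If $e_0=0$, they say that $EB^2$ is constant,
which is impossible because $B(0)=0$. So the projection of the solution set to
${\bf P}^{m-1}$ misses a hyperplane, and is finite. Since $E$ determines $B$, B\'ezout's
theorem gives $\binom{m+n-1}{n}$ solutions. The polynomial $D$ depends on
$(m-3)/2=d/4-1$ parameters. The count of equations and the finiteness of the fibers show that
every component has this dimension.

Now take $E=z^{2m-2}$, $D=(2l+1)mz^{m-2}$ and $n=lm$. Then
$$Lz^j=j(j-1)(j-2)z^{j-3}+\beta_jz^{j+2m-3},\qquad
\beta_j=4\,\frac{(m+2n)^2-(m+j-1)^2}{m+j-1}.$$
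Here $\beta_j>0$ for $j<2n+1$ and $\beta_{2n+1}=0$. So (\ref{B}) has a solution
$$B_0=\sum_{i=0}^l(-1)^ib_iz^{2mi+1},\qquad b_i>0.$$
We show that it is a simple solution of the bilinear system. The linearized equation
$LB_1=4E_1B_0'+2E_1'B_0$ splits according to the exponents modulo $2m$. For $E_1=z^{2j}$,
$0\leq j\leq m-2$, the right side is a combination of $z^{2j+2mi}$, $0\leq i\leq l$, with
alternating signs. The left side is spanned by $Lz^{2j+3+2mi}$, $0\leq i<l$. Each of these is
a positive combination of two consecutive monomials of the same list. A functional with
alternating signs annihilates them all, and does not annihilate the right side. Hence $E_1=0$,
and $B_1$ is a multiple of $B_0$. By the implicit function theorem, every nearby real $D$ with
the same leading term gives a real $E$.

It remains to find the number of the eigenvalue $0$, which is locally constant in this family.
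The positive zeros of $B_0$ are those $x$ for which $0$ is a Dirichlet eigenvalue on $[-x,x]$.
By Sturm's theory their number equals the number of negative eigenvalues on $\R$, and by
Descartes' rule it is at most $l$. On the other hand, the eigenvalues of
$$\tau^{-1}\left(-d^2/dz^2+z^{2m-2}\right)-z^{m-2}$$
strictly decrease with $\tau>0$, and one of them passes through $0$ at each of the values
$\tau=m,3m,\ldots,(2l-1)m$. So for $\tau=(2l+1)m$ there are exactly $l$ negative eigenvalues.
This completes the proof.

\begin{thebibliography}{99}
\bibitem{ABV} P. Acosta-Hum\'anez, D. Bl\'azquez-Sanz and H. Venegas-G\'omez, Liouvillian
solutions for second order linear differential equations with polynomial coefficients,
arXiv:1908.07666.
\bibitem{AG} P. Alexandersson and A. Gabrielov, On eigenvalues of the Schr\"odinger operator
with a complex-valued polynomial potential, Comput. Methods Funct. Theory 12 (2012).
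\bibitem{BB} C. Bender and S. Boettcher, Quasi-exactly solvable quartic potential,
J. Phys. A 31 (1998), L273--L277.
\bibitem{BW} C. Bender and Q. Wang, A class of exactly-solvable eigenvalue problems,
arXiv:math-ph/0109007.
\bibitem{BCG} M. Bertola, E. Chavez-Heredia and T. Grava, Exactly solvable anharmonic
oscillator, degenerate orthogonal polynomials and Painlev\'e II, arXiv:2203.16889.
\bibitem{DDP} E. Delabaere, H. Dillinger and F. Pham, Exact semiclassical expansions for
one-dimensional quantum oscillators, J. Math. Phys. 38 (1997), 6126--6184.
\bibitem{EGq} A. Eremenko and A. Gabrielov, Analytic continuation of eigenvalues of a quartic
oscillator, Comm. Math. Phys. 287 (2009), 431--457.
\bibitem{EGi} A. Eremenko and A. Gabrielov, Irreducibility of some spectral determinants,
arXiv:0904.1714.
\bibitem{EGp} A. Eremenko and A. Gabrielov, Quasi-exactly solvable quartic: elementary
integrals and asymptotics, arXiv:1104.2305.
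\bibitem{EG} A. Eremenko and A. Gabrielov, Quasi-exactly solvable quartic: real algebraic
spectral locus, arXiv:1104.4980.
\bibitem{GMN} D. Gaiotto, G. Moore and A. Neitzke, Wall-crossing, Hitchin systems, and the WKB
approximation, Adv. Math. 234 (2013), 239--403.
\bibitem{O} F. Olver, Asymptotics and special functions, Academic Press, New York, 1974.
\bibitem{PVZ} S. Post, L. Vinet and A. Zhedanov, Supersymmetric quantum mechanics with
reflections, arXiv:1107.5844.
\bibitem{S} Y. Sibuya, Global theory of a second order linear ordinary differential equation
with a polynomial coefficient, North-Holland, Amsterdam, 1975.
\bibitem{St} K. Strebel, Quadratic differentials, Springer, Berlin, 1984.
\bibitem{TU} A. Turbiner and A. Ushveridze, Spectral singularities and quasi-exactly solvable
quantal problem, Phys. Lett. A 126 (1987), 181--183.
\bibitem{V} A. Voros, Exercises in exact quantization, arXiv:math-ph/0005029.
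\end{thebibliography}
\end{document}
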